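\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bW}{\mathbf W}
\newcommand{\W}{\mathrm W}
\newcommand{\HH}{\mathrm H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\aFl}{\widehat{\mathrm{Fl}}}
\newcommand{\LL}{\mathscr L}
\newcommand{\OO}{\mathscr O}
\newcommand{\Sq}{\op{Sq}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Witt-sheaf cohomology and topology of affine flag varieties}
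\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudson, Matszangosz and Wendt determined the Witt-sheaf cohomology rings of the partial flag varieties of type A. We extend their presentation to all partial affine flag varieties of type A, with all twists. For every split simply connected group, exceptional types included, we show that the Witt-sheaf cohomology of the affine Grassmannian is free over the Witt ring, and we compute its ranks. Consequently, the torsion in the integral cohomology of the loop space of a simply connected compact symmetric space of split type has order 2, as does that of the real affine flag manifolds of type A. These statements fail for general Kac--Moody groups: every finite abelian group is a direct summand of the cohomology of a real Kac--Moody flag manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

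This paper carries the computation of Witt-sheaf cohomology in \cite{HMW} from flag varieties of $\mathrm{SL}_N$ to flag varieties of loop groups. It also shows that the main structural result of that computation, freeness over the Witt ring, does not extend to all Kac--Moody groups.

\textbf{The finite case.} Let $D=(d_1,\dots,d_m)$ and $N=\sum d_i$, and let $\mathcal D_i$ be the subquotient bundles on the flag variety $\Fl(D)$. By \cite[Theorems 1.1 and 1.2]{HMW}, the sum over all twists of the Witt-sheaf cohomology groups of $\Fl(D)$ is the ring
\[
W_D=\W(F)\bigl[\mathrm p_{2j}(\mathcal D_i),\mathrm e(\mathcal D_i)\bigr]/{\sim}\ \otimes\ \bigwedge\bigl\langle \mathrm R_l : \textstyle\sum_i\lfloor d_i/2\rfloor<l\le\lfloor N/2\rfloor\bigr\rangle .
\]
The relations are the Whitney sum formulas, together with $\mathrm e(\mathcal D_i)=0$ for odd $d_i$ and $\mathrm e(\mathcal D_i)^2=\mathrm p_{d_i}(\mathcal D_i)$ for even $d_i$. The ring $W_D$ is free over the Witt ring $\W(F)$. This implies that the cohomology of the real flag manifolds of type A has torsion of order 2 only. Subsequent work on cellular chain complexes \cite{LL1,LL2,LR} treats other groups of finite type.

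\textbf{Complex and real loop spaces.} Let $G$ be split, almost simple and simply connected. Let $U$ be its compact form and $K=U\cap G(\R)$. The complex points of the affine Grassmannian $\Gr_G$ have the homotopy type of $\Omega U$, whose homology is torsion-free by a theorem of Bott, cf.~\cite{Bott}. The real points have the homotopy type of $\Omega(U/K)$, by a theorem of Quillen \cite{Mitchell}. For these spaces the mod 2 homology is due to Bott and Samelson \cite{BS}, and the incidence numbers $0,\pm2$ of the cells to Kocherlakota \cite{Koch}; type A is studied further in \cite{CM}. Incidence numbers of this form do not by themselves bound the torsion, as Theorem~\ref{thm:KM} will show.

\textbf{Summary of main results.} We obtain a ring presentation in affine type A, a freeness theorem in all types, a real analogue of Bott's theorem, and a counterexample in indefinite type.

\subsection{$\bW$-cohomology: multiplicative description in type A}

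For a parabolic subgroup $P\subseteq G$, let $\mathcal P\subseteq G[[t]]$ be its preimage and put $\aFl_P=G((t))/\mathcal P$. This is a bundle over $\Gr_G=\aFl_G$ with fibre $G/P$. Its Picard group is $\Z\oplus\op{Pic}(G/P)$, where the first summand is generated by the ample generator $\OO(1)$ of $\op{Pic}(\Gr_G)$.

If $G/P=\Fl(D)$, we write $\aFl(D)$. Every partial affine flag variety of $\mathrm{SL}_N$ is isomorphic to one of these. Let $\Sym=\Z[e_1,e_2,\dots]$ be the ring of symmetric functions, graded by $\deg e_i=4i$, and let $m_\lambda$ be its monomial basis.

\begin{theorem}\label{thm:A}
Let $F$ be a perfect field of characteristic $\ne2$, and put $s=\lfloor (N-1)/2\rfloor$. There is an isomorphism of graded $\W(F)$-algebras
\[
\bigoplus_{\LL\in\op{Pic}/2}\HH^*\bigl(\aFl(D),\bW(\LL)\bigr)\cong W_D\otimes\frac{\Sym}{(m_\lambda:\lambda_1>s)}\otimes E_N .
\]
Here $E_N=\Z$ for odd $N$. For even $N$, it is the tensor product of an exterior algebra on a class of degree $N-1$ and a divided power algebra on a class of degree $2N-2$. The last two factors are untwisted, and $e_i$ is the Pontryagin class $\mathrm p_{2i}$ of the index bundle. Restriction to the fibre $\Fl(D)$ is the projection onto $W_D$.
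\end{theorem}

\subsection{$\bW$-cohomology: arbitrary split groups}

Consider the multisets of degrees of the fundamental invariants of $K$ and of $U$. Removing from both the set $\mathsf C$ in Table~\ref{tab} leaves multisets $\mathsf A$ and $\mathsf B$, respectively. Put
\begin{equation}\label{eq:P}
\mathrm P_G(t)=\frac{\prod_{a\in\mathsf A}(1+t^{2a-1})}{\prod_{b\in\mathsf B}(1-t^{2b-2})}.
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{l|l|l|l|l}
$G$&$K$&$\mathsf C$&$\mathsf A$&$\mathsf B$\\\hline
$\mathrm{SL}_N$&$\mathrm{SO}(N)$&even $d<N$&$(N/2)$&odd $d\in[3,N]$; $(N)$\\
$\mathrm{Spin}_{2n+1}$&$\mathrm{SO}(n)\times\mathrm{SO}(n+1)$&even $d\le n$&even $d<n$; $\lceil n/2\rceil$&even $d\in[n+1,2n]$\\
$\mathrm{Sp}_{2n}$&$\mathrm U(n)$&even $d\le n$&odd $d\le n$&even $d\in[n+1,2n]$\\
$\mathrm{Spin}_{2n}$&$\mathrm{SO}(n)\times\mathrm{SO}(n)$&even $d<n$&even $d<n$; $(n/2,n/2)$&even $d\in[n,2n-2]$; $n$\\
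$G_2$&$\mathrm{SO}(4)$&$2$&$2$&$6$\\
$F_4$&$\mathrm{Sp}(3)\times\mathrm{Sp}(1)$&$2,6$&$2,4$&$8,12$\\
$E_6$&$\mathrm{Sp}(4)$&$2,6,8$&$4$&$5,9,12$\\
$E_7$&$\mathrm{SU}(8)$&$2,6,8$&$3,4,5,7$&$10,12,14,18$\\
$E_8$&$\mathrm{SO}(16)$&$2,8,12,14$&$4,6,8,10$&$18,20,24,30$
\end{tabular}
\medskip
\caption{The group $K$ is given up to isogenies of $2$-power degree. All $d$ are positive. Entries in parentheses occur only for even $N$, resp.\ even $n$.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $G$ be split, almost simple and simply connected over a perfect field $F$ of characteristic $\neq2$.
\begin{enumerate}
\item $\HH^*(\Gr_G,\bW)$ is a free $\W(F)$-module with Poincar\'e series $\mathrm P_G(t)$.
\item For every parabolic subgroup $P$ and every $\LL\in\op{Pic}(G/P)$, there are isomorphisms, compatible with products,
\[
\HH^*\bigl(\aFl_P,\bW(\LL)\bigr)\cong\HH^*(\Gr_G,\bW)\otimes_{\W(F)}\HH^*\bigl(G/P,\bW(\LL)\bigr).
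\]
Moreover, $\HH^*\bigl(\aFl_P,\bW(\LL\otimes\OO(1))\bigr)=0$.
\end{enumerate}
\end{theorem}

\subsection{Application: integral cohomology of real affine flag manifolds}

\begin{theorem}\label{thm:torsion}
For every $G$ as above, the torsion in $\HH^*(\Omega(U/K),\Z)$ is killed by $2$. The same holds for $\HH^*(\aFl(D)(\R),\Z(\LL))$, for all $D$ and all line bundles $\LL$.
\end{theorem}

We also determine the Chow--Witt groups, cf.\ Corollary~\ref{cor:CW}.

\subsection{Beyond affine type}

One might expect freeness, and hence the bound on torsion, for the flag varieties of all Kac--Moody groups. This is false already for full flag varieties with untwisted coefficients.

\begin{theorem}\label{thm:KM}
Let $n_1,\dots,n_r\ge2$. There is a symmetric generalized Cartan matrix whose full flag variety $X$ over $\R$ has the following properties: $\bigoplus_i\Z/n_i$ is a direct summand of $\HH^*(X,\bW)$, and $\bigoplus_i\Z/2n_i$ is a direct summand of $\HH^*(X(\R),\Z)$.
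\end{theorem}

Two affine cases are not settled here: twisted loop groups, and, outside type A, parahoric subgroups which lie in no hyperspecial one. We determine the ring $\HH^*(\Gr_G,\bW)$ only in type A.

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:cells} reduces Theorem~\ref{thm:main} to one dimension estimate for each prime. These estimates are proved in Sections~\ref{sec:odd} and~\ref{sec:two}. Section~\ref{sec:A} contains the ring structure in type A, and Section~\ref{sec:CW} the consequences for Chow--Witt groups and singular cohomology. The counterexample is constructed in Section~\ref{sec:KM}.

\section{Notation and conventions}\label{sec:notation}

The base field $F$ is perfect of characteristic $\ne2$. Pontryagin classes are indexed as in \cite{HMW}, so $\mathrm p_{2i}$ has degree $4i$ and $\mathrm p_2=\mathrm e^2$ in rank two. Inequalities between power series are meant coefficientwise.

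Affine Schubert varieties are singular in general, so we use the ring spectrum $\HH\bW$ representing Witt-sheaf cohomology. For a scheme $Y$ of finite type over $F$, put
\[
\HH^q\bigl(Y,\bW(\LL)\bigr)=\op{Hom}_{\mathcal{SH}(Y)}\bigl(\mathbf 1,\Sigma^{\LL-\OO}\HH\bW_Y[q]\bigr).
\]
For smooth $Y$ this is the usual sheaf cohomology. The six functor formalism \cite{CD} provides homotopy invariance, Mayer--Vietoris sequences, and localization sequences with compact supports. For ind-schemes we pass to the homotopy limit. Chow--Witt groups are extended in the same way, using Milnor--Witt K-theory. For flag varieties these limits stabilize in each degree.

\section{Schubert cells and a product formula}\label{sec:cells}

\subsection{The cell complex}

The following lemma is familiar in finite type, cf.~\cite{MS,LL1,LL2}.

\begin{lemma}\label{lem:cells}
Let $\LL$ be a line bundle on $X=\aFl_P$. There is a complex $(C_\LL,d)$ of free abelian groups, independent of $F$, with basis the Schubert cells and with matrix entries $0,\pm1$, such that:
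\begin{enumerate}
\item $\HH^*(X,\bW(\LL))=\HH^*(C_\LL\otimes\W(F))$;
\item $(C_\LL,2d)$ is the cellular cochain complex of $X(\R)$ with coefficients in $\Z(\LL)$;
\item $C_\LL\otimes\F_2$ is $\HH^{2*}(X(\C),\F_2)$ with the differential $\Sq^2+\mathrm c_1(\LL)$.
\end{enumerate}
For $F=\R$ the same holds for every Kac--Moody flag variety.
\end{lemma}

\begin{proof}
The compactly supported cohomology of a $q$-cell is $\W(F)$, placed in degree $q$. Filtering by dimension therefore gives a complex which computes $\HH^*(X,\bW(\LL))$.

Let $C_v$ have codimension one in the closure of a cell $C_w$. The corresponding matrix entry depends only on $V=C_w\cup C_v$. Schubert varieties are normal in every characteristic \cite{Faltings}, and the cells are orbits, so $V$ is smooth over $\Z$. By duality, the entry is the residue along $C_v$ in the Rost--Schmid complex of $V$.

For each cell choose a generator $\sigma_w$ of $\omega_{C_w}\otimes\LL$ over $\Z$; it is unique up to sign. Let $k$ be the order of $\sigma_w$ along $C_v$, and let $\mathscr N$ be the normal bundle. By adjunction, $\sigma_w$ gives a generator of $\omega_{C_v}\otimes\LL\otimes\mathscr N^{-k-1}$. For odd $k$, trivializing $\mathscr N$ over $\Z$ turns it into $\epsilon\sigma_v$ with a well-defined sign $\epsilon$. Over every field, the residue is $\epsilon$ for odd $k$ and $0$ for even $k$. This defines $d$ and proves (1).

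On real points, $\sigma_w$ orients the two sides of $C_v(\R)$. Their contributions cancel for even $k$ and add up to $2\epsilon$ for odd $k$, which gives (2). By Wu's formula, $\Sq^2+\mathrm c_1(\LL)$ maps into the top compactly supported cohomology of $V(\C)$ by multiplication with $\mathrm c_1(\omega_V\otimes\LL)=k[C_v]$. This gives (3).

For Kac--Moody groups over $\R$, use normality from \cite{Kumar} and the fact that units on real affine space are $\pm1$ up to squares.
\end{proof}

\begin{remark}\label{rem:natural}
Suppose that $F$ is a prime field and $\HH^*(C_\OO)$ is free. The maximal ideals of $\W(F)$ are the fundamental ideal and, for $F=\Q$, the kernels of the signature modulo odd primes $p$. The corresponding reductions of $\HH^*(X,\bW)$ are $\HH^*(C_\OO\otimes\F_2)$ and $\HH^*(X(\R),\F_p)$. The first identification is induced by the ring maps from Milnor--Witt K-theory to $\bW$ and to mod 2 Milnor K-theory. The second is induced by real realization, cf.~\cite{Bachmann18}. Both therefore commute with pullbacks and products.
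\end{remark}

\subsection{The product formula}

Let $\mathcal G$ be the ind-group of loops $g\in G[t,t^{-1}]$ with $g(1)=1$. The comparison of $\mathcal G$ with $\Gr_G$ used next is due to Bachmann \cite{Bachmann19}.

\begin{proposition}\label{prop:product}
The map $\mathcal G\to\Gr_G$ and all its base changes induce isomorphisms on twisted $\bW$-cohomology. In particular, there are isomorphisms
\[
\HH^*\bigl(\aFl_P,\bW(\LL\otimes\OO(a))\bigr)\cong\HH^*\bigl(\Gr_G\times G/P,\bW(\OO(a)\boxtimes\LL)\bigr),
\]
compatible with products and with restriction to the fibre $G/P$.
\end{proposition}

\begin{proof}
The translates of the open cell $\ker(G[t^{-1}]\to G)$ cover $\Gr_G$, cf.~\cite{Faltings}. Hence $G[t,t^{-1}]\to\Gr_G$ has Zariski-local sections, which we normalize by $g\mapsto g\,g(1)^{-1}$. Thus $\mathcal G\to\Gr_G$ is a Zariski-locally trivial torsor under $\mathcal G\cap G[t]$. This group is contracted by the homotopy $g(t)\mapsto g(1+z(t-1))$, $z\in\mathbb A^1$. Homotopy invariance and Mayer--Vietoris give the first claim.

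For the second claim, both $\aFl_P$ and $\Gr_G\times G/P$ pull back to $\mathcal G\times G/P$, and the line bundles correspond.
\end{proof}

\section{Affine Grassmannians: odd primes}\label{sec:odd}

\begin{proposition}\label{prop:odd}
The rational Poincar\'e series of $\Omega(U/K)$ is $\mathrm P_G(t)$. For every odd prime $p$, its mod $p$ Poincar\'e series is at most $\mathrm P_G(t)$.
\end{proposition}

We use the following classical facts, cf.~\cite{MT}. The group $K$ has no odd torsion. So $\HH^*(BK,\Z_{(p)})$ is polynomial and $\HH^*(K,\F_p)$ is exterior, with generators in the same degrees as over $\Q$. The same is true of $U$, except for $F_4,E_6,E_7$ at $p=3$ and $E_8$ at $p=3,5$. For $F_4,E_6,E_7$ at $p=3$, the exterior generator of degree $23$ is replaced by a tensor factor $\bigwedge(x_7)\otimes\F_3[x_8]/(x_8^3)$.

\subsection{Cancelling generators}

We say that a degree $d$ \emph{cancels} if the image of $\HH^{2d-1}(U)\to\HH^{2d-1}(K)$ contains an indecomposable element. Coefficients are in $\F_p$ or $\Q$.

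\begin{lemma}\label{lem:EM}
Assume that all $d\in\mathsf C$ cancel mod $p$. Assume also that either $U$ has no $p$-torsion, or that $p=3$, $G\in\{F_4,E_6,E_7\}$ and $4$ cancels. Then the mod $p$ estimate of Proposition~\ref{prop:odd} holds.
\end{lemma}

\begin{proof}
The space $\Omega(U/K)$ is the homotopy fibre of $K\to U$. By the Eilenberg--Moore spectral sequence, it suffices to bound $\op{Tor}^{\HH^*(U)}(\HH^*(K),\F_p)$.

For each of the cancelling degrees in the statement, choose a class in $\HH^*(U)$ with indecomposable image. These classes can be taken as exterior generators of both rings. Both rings are free over the exterior algebra they generate. If $R$ and $M$ are the respective quotients, change of rings identifies our group with $\op{Tor}^R(M,\F_p)$. Its series is at most that of $M\otimes\op{Tor}^R(\F_p,\F_p)$.

An exterior generator of $R$ of degree $2b-1$ contributes $(1-t^{2b-2})^{-1}$, which gives \eqref{eq:P} in the torsion-free case. In the other case $M$ loses a factor $1+t^7$, while $\F_3[x_8]/(x_8^3)$ contributes $(1+t^7)/(1-t^{22})$ in place of $1/(1-t^{22})$. The product is unchanged.
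\end{proof}

For the classical groups all $d\in\mathsf C$ cancel. Indeed, modulo decomposables, the characteristic classes restrict to $BK$ as follows:
\begin{itemize}
\item $c_{2i}\mapsto\pm p_i$ in type A;
\item $p_i\mapsto p_i'+p_i''$ in types B and D;
\item the $i$-th symplectic Pontryagin class maps to $\pm2c_{2i}$ in type C.
\end{itemize}
For $G_2$, the long root $\mathrm{SU}(2)\subset\mathrm{SO}(4)$ generates $\pi_3(U)$, so $2$ cancels.

\subsection{The groups $F_4$, $E_6$ and $E_7$}

For $E_7$ and $E_8$, the groups $K$ and $U$ share a maximal torus $T$. With coefficients in $\Z_{(p)}$ or $\F_p$, the Leray--Hirsch theorem gives
\begin{equation}\label{eq:LH}
\HH^*(U/T)=\HH^*(U/K)\otimes_{\HH^*(BK)}\HH^*(BT),
\end{equation}
which is free over $\HH^*(U/K)$. In particular, $\HH^*(U/K,\Z_{(p)})$ is torsion-free. Weyl invariants of $U$ of positive degree vanish in this ring, and we may divide relations by integers.

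If an indecomposable class in $\HH^{2d}(BK,\F_p)$ vanishes on $U/K$, then $d$ cancels. This is because its suspension transgresses to zero in the fibration $K\to U\to U/K$.

Let $G=E_7$. The weights of the $56$-dimensional representation are $\pm(x_i+x_j)$, $1\le i<j\le8$, where $\sum x_i=0$. Put $s_k=\sum x_i^k$ and $I_k=\sum_{i<j}(x_i+x_j)^k$, and let $c_k$ be the elementary symmetric functions. Then $I_2=6s_2$, so $c_2=0$ on $U/K$. Modulo $c_2$ we have
\begin{align*}
I_6&=-24s_6+10s_3^2=18(8c_6+c_3^2),\\
I_8&=-120s_8+56s_3s_5+35s_4^2=40(24c_8-3c_3c_5+2c_4^2).
\end{align*}
So $2$ and $6$ cancel for all odd $p$, and $8$ cancels for $p\ge5$.

For $p=3$, the Steenrod power $\mathcal P^1s_2=2s_4$ shows that $c_4=3u$ for some class $u$ on $U/K$. The last relation becomes $8c_8-c_3c_5+6u^2=0$. Reducing mod $3$, we see that $4$ and $8$ cancel.

The inclusions of split groups $F_4\subset E_6\subset E_7$ induce, up to isogeny, the standard inclusions $\mathrm{Sp}(3)\times\mathrm{Sp}(1)\subset\mathrm{Sp}(4)\subset\mathrm{SU}(8)$. The classes $c_2,c_4,c_6$ stay indecomposable for both subgroups, and $c_8$ does so for $\mathrm{Sp}(4)$. Hence Lemma~\ref{lem:EM} applies to all three groups.

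\subsection{The group $E_8$}

Here $\HH^*(BK,\Z_{(p)})=\Z_{(p)}[p_1,\dots,p_7,e]$. The $p_k$ are the elementary symmetric functions of $x_1^2,\dots,x_8^2$, and $e=x_1\cdots x_8$. The power sums $I_k$ of the $240$ roots satisfy
\[
\sum_k\frac{I_k}{k!}=4\sum_{i<j}\cosh x_i\cosh x_j+128\Bigl(\prod_i\cosh\frac{x_i}2+\prod_i\sinh\frac{x_i}2\Bigr).
\]
The invariant $I_2$ gives $p_1=0$ on $U/K$. Write $\sigma_k=\sum x_i^{2k}$. Expanding modulo $p_1$ gives
\begin{align*}
I_8&=-360\sigma_4+210\sigma_2^2+20160e\\
&=120(12p_4+p_2^2+168e),\\
I_{12}&=-15120\sigma_6+10395\sigma_2\sigma_4+5544\sigma_3^2-\tfrac{5775}4\sigma_2^3-83160e\sigma_2\\
&=42(2160p_6-180p_2p_4+108p_3^2+5p_2^3+3960ep_2),\\
I_{14}&=158400\sigma_7-120120\sigma_2\sigma_5-90090\sigma_3\sigma_4+\tfrac{105105}2\sigma_2^2\sigma_3+240240e\sigma_3\\
&=2310(480p_7+40p_2p_5-12p_3p_4-p_2^2p_3+312ep_3).
\end{align*}
These polynomials also occur in \cite{HK}.

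For $p=3$ we have $\mathcal P^1\sigma_1=2\sigma_2$ and $\mathcal P^3\sigma_2=\sigma_5$, so $p_2$ and $p_5$ vanish mod $3$ on $U/K$. For $p=5$ we have $\mathcal P^1\sigma_1=2\sigma_3$, so $p_3$ vanishes mod $5$. For every odd $p$ we can therefore write $p_2=3u$ and $p_3=5v$ in $\HH^*(U/K,\Z_{(p)})$. The relations become
\begin{align*}
4p_4+3u^2+56e&=0,\\
16p_6-4up_4+20v^2+u^3+88eu&=0,\\
32p_7+8up_5-4vp_4-3u^2v+104ev&=0 .
\end{align*}
Thus $p_1,p_4,p_6,p_7$ are not needed as algebra generators.

We now use the following results of Kac \cite{Kac}. The image $S$ of $\HH^*(BT,\F_p)$ in $\HH^*(U/T,\F_p)$ is a complete intersection, and $\HH^*(U/T,\F_p)$ is free over $S$. For $E_8$, the quotient by the ideal generated by $S^{>0}$ is
\[
\F_3[y_8,y_{20}]/(y_8^3,y_{20}^3),\qquad \F_5[y_{12}]/(y_{12}^5),\qquad \F_p\quad(p\ge7).
\]
By \eqref{eq:LH}, this is also the quotient of $R=\HH^*(U/K,\F_p)$ by the characteristic classes. So $R$ is generated by
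\[
y_8,p_3,e,y_{20}\quad(p=3),\qquad p_2,y_{12},e,p_5\quad(p=5),\qquad p_2,p_3,e,p_5\quad(p\ge7).
\]
In each case the degrees are $8,12,16,20$.

For a flat local homomorphism, the target is a complete intersection if and only if the source and the fibre are \cite{Avramov75}. Applying this first to $S$ and then to \eqref{eq:LH} shows that $R$ is a complete intersection. Its Hilbert series is the rational one, $\prod_{b\in\mathsf B}(1-t^{2b})/\prod_{a\in\mathsf A}(1-t^{2a})$. Hence its four relations have degrees $36,40,48,60$.

Tate's resolution \cite{Tate} now bounds the series of $\op{Tor}^R(\F_p,\F_p)$ by $\mathrm P_G(t)$. The Eilenberg--Moore spectral sequence for $\Omega(U/K)$ gives the mod $p$ estimate.

\begin{proof}[End of proof of Proposition~\ref{prop:odd}]
The rational homology of a loop space is free graded-commutative, as a graded vector space, on its rational homotopy. It thus suffices to see that $\pi_*(K)\otimes\Q\to\pi_*(U)\otimes\Q$ has rank one in the degrees $2d-1$ with $d\in\mathsf C$, and is zero otherwise. The computations above show that all $d\in\mathsf C$ cancel rationally. Any further rank would require a common element of $\mathsf A$ and $\mathsf B$. This exists only in type A and is then odd, and the odd Chern classes vanish rationally on $B\mathrm{SO}(N)$.
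\end{proof}

\section{Affine Grassmannians: the prime two}\label{sec:two}

We grade the Pontryagin ring $\HH_*(\Omega U,\F_2)$ by half the topological degree. The dual of $\Sq^2$ is a derivation $\delta$ of this ring. For a smooth projective variety $Z$ mapping to $\Omega U$, Wu's formula gives $\delta[Z]=\mathrm c_1(Z)\cap[Z]$.

\begin{proposition}\label{prop:two}
The Poincar\'e series of the homology of $\delta$ is at most $\mathrm P_G(t)$.
\end{proposition}

We repeatedly use the following observation. If $b$ is a polynomial generator over $R$ and $\delta b\in R$, then as complexes
\begin{equation}\label{eq:cone}
R[b]\cong\op{Cone}\bigl(R\xrightarrow{\ \delta b\ }R\bigr)\otimes\F_2[b^2].
\end{equation}
To compare with \eqref{eq:P}, note that a polynomial generator of odd degree $j$ contributes $(1+t^j)/(1-t^{2j})$.

\subsection{Types A and C}

By \cite{Bott}, $\HH_*(\Omega\mathrm{SU}(N),\Z)=\Z[b_1,\dots,b_{N-1}]$ with $b_i=[\PP^i]$. So $\delta b_{2i}=b_{2i-1}$ and $\delta b_{2i-1}=0$. The homology is
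\begin{equation}\label{eq:A2}
\F_2[b_{2i}^2:2i<N]\quad(N\text{ odd}),\qquad \F_2[b_{2i}^2:2i<N]\otimes\F_2[b_{N-1}]\quad(N\text{ even}).
\end{equation}
Its series is $\mathrm P_G(t)$.

For type C we recall the generators of \cite{KK78}. Write $b(u)=\sum_{i\ge0}b_iu^i=b_{\rm ev}+b_{\rm odd}$, with $b_0=1$, and put $z=b_{\rm odd}/b_{\rm ev}=\sum z_ju^j$. The composite $\mathrm{SU}\to\mathrm{Sp}\to\mathrm{SU}$ sends $b(u)$ to $b(u)/b(-u)=(1+z)/(1-z)$. Hence the $z_j$ lie rationally in the homology of $\Omega\mathrm{Sp}$, and in that of $\Omega\mathrm{Sp}(n)$ if $j<2n$.

The Serre spectral sequence of $\Omega\mathrm{Sp}(n)\to\Omega\mathrm{SU}\to\Omega(\mathrm{SU}/\mathrm{Sp}(n))$ is torsion-free and concentrated in even degrees. So $\HH_*(\Omega\mathrm{Sp}(n),\Z)$ is a saturated subring of $\Z[b_1,b_2,\dots]$. Since $z_j\equiv b_j$ modulo decomposables for odd $j$, counting ranks identifies it with $\Z[z_1,z_3,\dots,z_{2n-1}]$.

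From $\delta b_{\rm ev}=ub_{\rm odd}$ we get $\delta z=uz^2$, that is,
\[
\delta z_{4i+3}=z_{2i+1}^2,\qquad\delta z_{4i+1}=0.
\]
Over the subring of squares this is a Koszul complex. Its homology is, additively,
\[
\bigwedge(z_j: j\equiv1\bmod4,\ j<2n)\otimes\F_2[z_j^2: j\text{ odd},\ n\le j<2n],
\]
with series $\mathrm P_G(t)$.

\subsection{Types B and D}

By \cite{Bott}, the ring $\HH_*(\Omega\mathrm{Spin}(2n+1),\Z)$ is generated by the homology of a quadric of dimension $2n-1$. The generators are the linear subspaces $q_i=[\PP^i]$ for $1\le i<n$ and the smooth subquadrics $r_j$ of dimension $j$ for $n\le j<2n$. They satisfy
\[
q_k^2+\sum_{i=1}^k(-1)^iq_{k-i}\cdot2q_{k+i}=0\qquad(1\le k<n),
\]
where $q_0=1$ and $2q_j$ stands for $r_j$ if $j\ge n$. Mod $2$ we have $\delta q_i=(i+1)q_{i-1}$ and $\delta r_j=jr_{j-1}$, with $r_{n-1}=0$.

Filter the mod 2 ring by the powers of the $\delta$-stable ideal $(r_n,\dots,r_{2n-1})$. The associated graded ring is a quotient of
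\[
\bigwedge(q_1,\dots,q_{n-1})\otimes\F_2[r_n,\dots,r_{2n-1}].
\]
Both rings have series $\prod_{i=1}^n(1-t^{2i-1})^{-1}$, so they are equal.

The homology of the first factor is additively exterior on the $q_{2i-1}q_{2i}$ with $2i<n$, and also on $q_{n-1}$ if $n$ is even. The homology of the second is polynomial on the $r_j^2$ for odd $j>n$, and also on $r_n$ if $n$ is odd. The product of the two series is $\mathrm P_G(t)$. It bounds the homology of the filtered complex.

For type D, the fibration with base $\Omega S^{2n-1}$ gives
\[
\HH_*(\Omega\mathrm{Spin}(2n))=\HH_*(\Omega\mathrm{Spin}(2n-1))[l],\qquad l=[\PP^{n-1}],\quad\delta l=nq_{n-2}.
\]
With the same filtration, the associated graded complex is
\[
\bigwedge(q_1,\dots,q_{n-1})\otimes\F_2[l^2]\otimes\F_2[r_{n-1},\dots,r_{2n-3}],
\]
where $q_{n-1}$ stands for $l$. Its homology again has series $\mathrm P_G(t)$.

\subsection{The exceptional types}

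Kono and Kozima \cite{KK89} determined these Pontryagin rings together with their Steenrod operations; see also \cite{Hamanaka}. With our grading, the rings are
\begin{align*}
G_2&:\ \textstyle\bigwedge(b_1)\otimes\F_2[b_2,b_5],\\
F_4&:\ \textstyle\bigwedge(b_1)\otimes\F_2[b_2,b_5,b_7,b_{11}],\\
E_6&:\ \textstyle\bigwedge(b_1)\otimes\F_2[b_2,b_4,b_5,b_7,b_8,b_{11}],\\
E_7&:\ \textstyle\bigwedge(b_1,b_2,b_4)\otimes\F_2[b_5,b_7,b_8,b_9,b_{11},b_{13},b_{17}],\\
E_8&:\ \textstyle\bigwedge(b_1,b_2,b_4,b_7)\otimes\F_2[b_8,b_{11},b_{13},b_{14},b_{17},b_{19},b_{23},b_{29}].
\end{align*}
Put $\omega=b_1b_2b_4$. On the generators which are present, the derivation is
\begin{gather*}
\delta b_2=b_1,\quad\delta b_4=b_1b_2,\quad\delta b_8=b_7+\omega,\quad\delta b_{14}=b_{13},\\
\delta b_{2k+1}=b_k^2\quad(k=2,5,8,11,14),
\end{gather*}
and it vanishes on the remaining generators. Here $b_5=0$ for $E_8$.

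The complex $\bigwedge(b_1)\otimes\F_2[b_2]$ has homology $\bigwedge(b_1b_2)\otimes\F_2[b_2^2]$, and $\bigwedge(b_1,b_2,b_4)$ has homology $\bigwedge(\omega)$. Adjoin the other generators in order of degree, using \eqref{eq:cone}. At each step $\delta b$ is zero or a non-zero-divisor in homology, with two exceptions: $b_4$ for $E_6$ and $b_8$ for $E_8$. In these two cases the previous homology is free over the exterior algebra on $\delta b$, and this exterior generator gets replaced by $b\,\delta b$. Additively, the results are
\begin{align*}
G_2&:\ \textstyle\bigwedge(b_1b_2)\otimes\F_2[b_5^2],\\
F_4&:\ \textstyle\bigwedge(b_1b_2)\otimes\F_2[b_7,b_{11}^2],\\
E_6&:\ \textstyle\bigwedge(\omega)\otimes\F_2[b_4^2,b_8^2,b_{11}^2],\\
E_7&:\ \textstyle\bigwedge(\omega,b_5)\otimes\F_2[b_9,b_{13},b_{11}^2,b_{17}^2],\\
E_8&:\ \textstyle\bigwedge(\omega,b_{11},b_8\,\delta b_8)\otimes\F_2[b_{19},b_{17}^2,b_{23}^2,b_{29}^2].
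\end{align*}
Each has series $\mathrm P_G(t)$. This completes the proof of Proposition~\ref{prop:two}.\qed

\subsection{End of proof of Theorem~\ref{thm:main}}

Let $X=\Gr_G$. By Lemma~\ref{lem:cells} and Propositions~\ref{prop:odd} and~\ref{prop:two}, the cohomology of $C_\OO\otimes\Q$ has series $\mathrm P_G(t)$, and that of $C_\OO\otimes\F_p$ has series at most $\mathrm P_G(t)$ for every prime $p$. By the universal coefficient theorem, $\HH^*(C_\OO)$ is free. So $C_\OO$ is homotopy equivalent to its cohomology, which proves (1).

Next we show that $C_{\OO(1)}$ is acyclic. The bundle $\OO(1)$ has degree one on the Schubert line, so it defines a nontrivial local system on the connected loop space $\Omega(U/K)$. The fundamental group of such a space acts trivially on the homology of its connected coverings. The twisted cohomology therefore vanishes mod $p$ for odd $p$.

For $p=2$, the class $\mathrm c_1(\OO(1))$ is primitive. Hence $\delta+\mathrm c_1(\OO(1))\cap-$ is a derivation of the Pontryagin ring. It sends the Schubert line to $1$, so its homology vanishes.

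Thus $C_{\OO(1)}$ is contractible. The cell complex of $\Gr_G\times G/P$ is the tensor product of those of the factors, so (2) follows from Proposition~\ref{prop:product}.\qed

\section{The ring structure in type A}\label{sec:A}

By Theorem~\ref{thm:main} and \cite[Theorem 1.2]{HMW}, Theorem~\ref{thm:A} follows from the next statement.

\begin{proposition}
As a $\W(F)$-algebra,
\[
\HH^*(\Gr_{\mathrm{SL}_N},\bW)\cong\W(F)\otimes\Sym/(m_\lambda:\lambda_1>s)\otimes E_N .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells} and freeness, we may assume that $F$ is a prime field. Let $H_N$ be the graded $\W(F)$-dual of the cohomology. By Proposition~\ref{prop:product} and the K\"unneth formula, the group law of $\mathcal G$ makes $H_N$ a Hopf algebra.

View $\Gr_{\mathrm{SL}_N}$ as a space of lattices $L$, with base point $L_0=F[[t]]^N$. The \emph{index bundle} is the virtual bundle $\mathcal T=[L_0/t^rL_0]-[L/t^rL_0]$ for $r\gg0$. It is additive under the group law of $\mathcal G$. By the Whitney sum formula, $e_i\mapsto\mathrm p_{2i}(\mathcal T)$ defines a map of Hopf algebras. Its dual is a map
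\[
\phi\colon H_N\to\W(F)[h_1,h_2,\dots],
\]
where the monomials $h_\lambda$ are dual to the $m_\lambda$.

\emph{Step 1: generators.} For $1\le i\le s$, let $Y_i$ be the Schubert variety of sublattices $L\subset F[[t]]^{2i+1}$ of colength two. It has dimension $4i$. Translation by $\op{diag}(t^{-2},1,\dots,1)$ maps it into $\Gr_{\mathrm{SL}_{2i+1}}\subseteq\Gr_{\mathrm{SL}_N}$.

The convolution of two copies of $\PP^{2i}$ maps birationally onto $Y_i$, so its class is $b_{2i}^2$. We have $\delta(b_{2i}^2)=0$, and the entries of the cell complex are $0,\pm1$. The top cell of $Y_i$ is therefore a cycle, and it defines a class $y_i\in H_N$.

On $Y_i$, the index bundle is stably the rank two bundle $\mathcal Q=F[[t]]^{2i+1}/L$. The last $2i$ basis vectors give a section of $\mathcal Q^{\oplus2i}$ with a single zero. Its components are the coordinates on the chart $\mathbb A^{4i}$ where the first basis vector generates $\mathcal Q$ over $F[[t]]$. Hence $\mathrm p_2(\mathcal Q)^i=\mathrm e(\mathcal Q)^{2i}$ evaluates to a unit on $y_i$. After rescaling, $\phi(y_i)=h_i$.

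\emph{Step 2: odd $N$.} The ordered monomials in $y_1,\dots,y_s$ map to the $h_\lambda$ with $\lambda_1\le s$. So they form a basis of a direct summand of $H_N$. By Theorem~\ref{thm:main}, this summand has full rank in each degree. Thus $\phi$ identifies $H_N$ with $\W(F)[h_1,\dots,h_s]$, whose dual is the asserted quotient of $\W(F)\otimes\Sym$.

\emph{Step 3: even $N$.} The sublattices of colength one form the orientable variety $\PP^{N-1}$. After translation, it defines a class $x\in H_N$ of degree $N-1$. This class is primitive, because the untwisted cohomology of $\PP^{N-1}$ lies in degrees $0$ and $N-1$. We claim that multiplication
\begin{equation}\label{eq:mult}
H_{N-1}\otimes\W(F)[x]\to H_N
\end{equation}
is bijective. The ranks agree, so it suffices to check this modulo each maximal ideal of $\W(F)$, using Remark~\ref{rem:natural}.

For the fundamental ideal, we use the Pontryagin ring of Chow groups. It is $\Z[b_1,\dots,b_{N-1}]$ over every field, since it is detected by the Chern numbers of $\mathcal T$ on Schubert varieties, which do not depend on the field. The classes $y_i$ and $x$ reduce to $b_{2i}^2$ and $b_{N-1}$, so the claim follows from \eqref{eq:A2}.

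For an odd prime $p$, put $M_N=\mathrm{SU}(N)/\mathrm{SO}(N)$. By \cite{MT},
\[
\HH^*(M_N,\F_p)\cong\HH^*(M_{N-1},\F_p)\otimes\F_p[e]/(e^2),
\]
where $e$ is the Euler class and restriction to $M_{N-1}$ kills $e$. The class $x$ corresponds to a map $\Sigma\R\PP^{N-1}\to M_N$, whose source is a mod $p$ homology $N$-sphere. The clutching function of the tautological bundle on it is the reflection map $\R\PP^{N-1}\to\mathrm{SO}(N)$. Its composite with the projection to $S^{N-1}$ has degree $\pm1$, so $e$ pulls back to a generator.

Now use the multiplicative cobar spectral sequences
\[
\op{Ext}_{\HH^*(M)}(\F_p,\F_p)\Rightarrow\HH_*(\Omega M,\F_p).
\]
By the tensor decomposition above, multiplication identifies the tensor product of the initial terms for $M_{N-1}$ and $\Sigma\R\PP^{N-1}$ with the initial term for $M_N$. Since $\HH_*(\Omega\Sigma\R\PP^{N-1},\F_p)=\F_p[x]$, the claim follows.

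Finally, \eqref{eq:mult} is a map of coalgebras. As $x$ is primitive of odd degree, $x^2$ is primitive too. So the dual of $\W(F)[x]$ is $\W(F)\otimes E_N$, and Step 2 for $N-1$ finishes the proof.
\end{proof}

\section{Chow--Witt groups and singular cohomology}\label{sec:CW}

Let $X$ be $\Gr_G$ or $\aFl(D)$. Since $\W(\R)=\Z$, Theorems~\ref{thm:A} and~\ref{thm:main} show that $\HH^*(C_\LL)$ is free. Hence $C_\LL$ is a direct sum of shifts of the complexes $\Z$ and $\Z\xrightarrow{1}\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Doubling the differential turns these summands into $\Z$ and $\Z\xrightarrow{2}\Z$. Now apply Lemma~\ref{lem:cells}(2).
\end{proof}

\begin{corollary}\label{cor:CW}
Let $c_q$ be the number of $q$-cells of $X$, and let $r_q$ be the rank of $\HH^q(X,\bW(\LL))$. Then
\[
\widetilde{\op{CH}}{}^q(X,\LL)\cong\op{GW}(F)^{r_q}\oplus\Z^{c_q-r_q}.
\]
\end{corollary}

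\begin{proof}
In degrees $q-1,q,q+1$, the cell complex for $\mathbf K_q^{\rm MW}$ has coefficients $\mathrm K_1^{\rm MW}(F)$, $\op{GW}(F)$ and $\W(F)$. Its matrix entries lie in $\mathrm K^{\rm MW}_{-1}(F)=\W(F)\eta$, so its differential is $\eta d$. A summand $\Z$ of $C_\LL$ contributes $\op{GW}(F)$. A summand $\Z\xrightarrow1\Z$ contributes $\ker(\op{GW}(F)\to\W(F))\cong\Z$ at its source and $\op{GW}(F)/\mathrm I(F)\cong\Z$ at its target.
\end{proof}

\section{Kac--Moody flag varieties with prescribed torsion}\label{sec:KM}

We prove Theorem~\ref{thm:KM} by finding a suitable simplicial chain complex inside the cell complex. The result is analogous to the examples of arbitrary torsion in loop space homology due to Anick and Avramov \cite{Anick,Avramov86}.

\subsection{The cellular differential}

Let $X$ be the full flag variety of a generalized Cartan matrix $(a_{ij})$, and let $\rho$ be a weight with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. We call the $j$-th letter of a word $i_1\cdots i_\ell$ \emph{silent} if
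\[
\langle s_{i_{j+1}}\cdots s_{i_\ell}\rho,\alpha_{i_j}^\vee\rangle\equiv0\pmod2 .
\]
The reflection of a silent letter fixes, mod $2$, the weight it is applied to. So deleting a silent letter does not change which other letters are silent. Similar bookkeeping appears in \cite{CK}.

Let $k_i(\theta)$ be the rotation by $\theta$ in the $i$-th root $\mathrm{SL}_2(\R)$. A reduced word gives a characteristic map
\[
[0,\pi]^\ell\to X(\R),\qquad\theta\mapsto k_{i_1}(\theta_1)\cdots k_{i_\ell}(\theta_\ell)B,
\]
and hence an oriented cell $[i_1\cdots i_\ell]$. Exchanging adjacent commuting letters changes its sign. For non-reduced words put $[i_1\cdots i_\ell]=0$. The following formula is that of \cite{Koch,RSM}; we recall why it holds in this generality.

\begin{lemma}\label{lem:silent}
The cellular boundary of $[i_1\cdots i_\ell]$ is $2\sum_j(-1)^j[i_1\cdots\widehat{i_j}\cdots i_\ell]$, where $j$ runs over the silent letters.
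\end{lemma}

\begin{proof}
The face $\theta_j=0$ is the cube of the shortened word. On the face $\theta_j=\pi$, the element $\alpha_{i_j}^\vee(-1)$ is inserted, and we move it to the right. For a coroot $\gamma$ we have
\[
\gamma(-1)\,k_i(\theta)=k_i(\theta')\,(s_i\gamma)(-1),
\]
where $\theta'=\theta$ if $\langle\alpha_i,\gamma\rangle$ is even and $\theta'=\pi-\theta$ if it is odd. Thus a coordinate is reflected exactly when the height of the coroot changes parity.

The initial height is $1$, and the final height is $\langle s_{i_{j+1}}\cdots s_{i_\ell}\rho,\alpha_{i_j}^\vee\rangle$. So the two faces add if the letter is silent, and cancel otherwise. Cubes of non-reduced words map into a lower skeleton.
\end{proof}

\subsection{Binary codes}

A \emph{code} on a finite set $\Sigma$ is a family of subsets which contains $\Sigma$ and is closed under symmetric difference. Let $\mathcal K$ be the order complex of its members other than $\emptyset$ and $\Sigma$, ordered by inclusion. Let $\mathcal N$ be the order complex of the subsets of $\Sigma$ not in the code.

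These are complementary full subcomplexes of the barycentrically subdivided sphere of dimension $|\Sigma|-2$. Alexander duality gives
\begin{equation}\label{eq:AD}
\widetilde\HH_i(\mathcal N)\cong\widetilde\HH^{|\Sigma|-3-i}(\mathcal K).
\end{equation}

\begin{proposition}\label{prop:summand}
For every code there is a symmetric generalized Cartan matrix such that the cellular chain complex of $X(\R)$, with its differential divided by $2$, has a shift of the reduced chain complex of $\mathcal N$ as a direct summand, up to homotopy.
\end{proposition}

\begin{proof}
Choose a set $\Pi$ of subsets of $\Sigma$ such that $S$ lies in the code exactly when $|S\cap b|$ is even for all $b\in\Pi$. Index the matrix by $\Sigma\sqcup\Pi$. Entries between distinct elements of $\Sigma$, or of $\Pi$, are zero. For $\sigma\in\Sigma$ and $b\in\Pi$, put
\[
a_{\sigma b}=a_{b\sigma}=\begin{cases}-3&\sigma\in b,\\-2&\sigma\notin b.\end{cases}
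\]
The Weyl group is the free product $(\Z/2)^\Sigma*(\Z/2)^\Pi$.

Reduced words for the same element differ by commutations, and these preserve silence. By Lemma~\ref{lem:silent}, the chain complex splits according to the multiset of non-silent letters. Consider the summand for which this multiset is $\Sigma$, each letter occurring once.

In a word of this summand, the letters from $\Pi$ are silent, so only letters from $\Sigma$ change the weight mod $2$. Its coordinates at $\Sigma$ therefore stay odd, and no letter from $\Sigma$ is silent. A letter $b\in\Pi$ is silent exactly when $|S\cap b|$ is odd, where $S$ is the set of letters from $\Sigma$ to its right. Label each occurrence of a letter $b$ by this pair $(S,b)$.

Let $\Theta$ be the simplicial complex whose vertices are the pairs $(S,b)$ with $|S\cap b|$ odd, and whose simplices are the sets of pairs whose first entries form a chain. By the normal form in a free product, the labelling is a bijection from the cells of our summand to the simplices of $\Theta$, including the empty one.

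Multiply each word by the sign of the permutation which moves its letters from $\Sigma$ to the end, in a fixed order. Then half the boundary in Lemma~\ref{lem:silent} becomes, up to a global sign, the simplicial boundary of $\Theta$.

Finally, the simplicial map $\Theta\to\mathcal N$, $(S,b)\mapsto S$, has a section, obtained by choosing one $b$ for each $S$. The resulting self-map of $\Theta$ is contiguous to the identity. So $\Theta\simeq\mathcal N$.
\end{proof}

\begin{lemma}\label{lem:code}
Every finite simplicial complex $\Delta$ is a retract of $\mathcal K$ for some code.
\end{lemma}

\begin{proof}
After barycentric subdivision, $\Delta$ is the clique complex of a graph on an ordered vertex set $V$. Let $\Sigma$ consist of the empty set, the one-element subsets of $V$, and the pairs of non-adjacent vertices. For $S\subseteq V$, put
\[
X_S=\{\sigma\in\Sigma:|\sigma\cap S|\text{ is odd}\}.
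\]
The sets $X_S$ and their complements form a code.

Write $S\perp T$ if $X_S\cap X_T=\emptyset$. This means that $S$ and $T$ are disjoint and every vertex of $S$ is adjacent to every vertex of $T$. It follows that $X_S\subseteq X_T$ if and only if $S\subseteq T$ and $S\perp T\setminus S$.

For $S\ne\emptyset$, consider the graph of non-adjacent pairs in $S$, and let $r(S)$ consist of the smallest vertex of each of its components. Then $r(S)$ is a face of $\Delta$. If $S\perp T$, then $r(S\cup T)=r(S)\cup r(T)$.

The element $\emptyset\in\Sigma$ lies in no $X_S$, so every simplex of $\mathcal K$ has the form
\[
X_{S_1}\subset\dots\subset X_{S_a}\subset\Sigma\setminus X_{T_1}\subset\dots\subset\Sigma\setminus X_{T_b},
\]
where one of the two parts may be absent. All the faces $r(S_i)$ and $r(T_j)$ lie in the single face $r(S_a\cup T_1)$. Sending both $X_S$ and its complement to the barycentre of $r(S)$ therefore extends linearly to a map $\mathcal K\to\Delta$.

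The sets $X_S$ with $S$ a face span a copy of the barycentric subdivision of $\Delta$. For these we have $r(S)=S$, so the map is a retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
Choose a finite complex $\Delta$ with $\HH^2(\Delta,\Z)=\bigoplus_i\Z/n_i$, and take the code of Lemma~\ref{lem:code}. By \eqref{eq:AD}, this group is a direct summand of one homology group of $\mathcal N$.

For the matrix of Proposition~\ref{prop:summand}, the cell complex $C_\OO$ therefore has a shift of $\bigoplus_i(\Z\xrightarrow{n_i}\Z)$ as a direct summand, up to homotopy. By Lemma~\ref{lem:cells}(1), this proves the first assertion.

For the second assertion, enlarge $\Delta$ by a wedge sum so that each $\Z/2n_i$ and each $\Z/n_i$ also occurs as a separate summand of its cohomology. Decompose $C_\OO$ into elementary complexes $\Z$ and $\Z\xrightarrow{m}\Z$. Doubling the differential preserves the odd primary summands of cohomology and turns each summand $\Z/2^j$ into $\Z/2^{j+1}$. Each elementary complex with odd $m$ contributes a summand $\Z/2$. We can ensure that there are at least $r$ of the latter by adding to $\Delta$ a wedge of $r$ Moore spaces for $\Z/3$ in a new degree, or, directly, by adding $r$ components of type $A_2$ to the Cartan matrix. The second choice multiplies $X$ by $r$ copies of the variety of flags in $3$-space, each of whose real points has a summand $\Z/2$ in $\HH^2$, and it keeps the previous summands. With this choice, Lemma~\ref{lem:cells}(2) shows that $\bigoplus_i\Z/2n_i$ is a direct summand of $\HH^*(X(\R),\Z)$.
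\end{proof}

\end{document}
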